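# Minimax learning rates in multi-unit uniform price auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a factor $\log T$, the minimax regret of a bidder who takes part in $T$ uniform price auctions of $K$ units against adversarial opposing bids. Under bandit feedback the rate is $T^{2/3}+KT^{3/5}$ when the price is the last accepted bid. When the price is the first rejected bid, it is $KT^{3/5}$ for every $K\ge3$. The best previous upper bound was $\tilde O(K^{4/3}T^{2/3})$ for both rules, and our result refutes an $\Omega(T^{2/3})$ lower bound stated in the literature for the second one. When all winning bids are revealed, and under full information, the rate is $K\sqrt T$, in place of the previous bounds $\tilde O(K^{5/2}\sqrt T)$ and $\tilde O(K^{3/2}\sqrt T)$. The main tool is a low-variance estimator of a monotone binary matrix from one random row or, occasionally, one random column.

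## 1 Introduction

Electricity, reserve capacity and public debt are traded in auctions of many identical units at a single clearing price. These auctions are held again and again, so a participant can learn how to bid from past outcomes. Since the number of units $K$ can be large, the cost of learning matters as a function of both $K$ and the horizon $T$. Potfer, Baudry, Richard, Perchet and Wan (2024) bounded this cost by $\tilde O(K^{4/3}T^{2/3})$ under bandit feedback. We find its true order in both parameters.

**Auction rules.** Let $B=\{\mathbf b\in[0,1]^K: b_1\ge\dots\ge b_K\}$. The bidder has known marginal values $1\ge v_1\ge\dots\ge v_K\ge 0$ and submits $\mathbf b\in B$. The $K$ highest opposing bids form a vector $\boldsymbol\beta\in B$. We write $c_k=\beta_{K-k+1}$, so that $c_1\le\dots\le c_K$.

The $K$ highest of the $2K$ bids win, with ties going to the bidder as in Potfer and Perchet (2025). The bidder thus receives $x=\#\{k:b_k\ge c_k\}$ units. The price $p$ is the $(K+\sigma)$-th highest bid, where $\sigma=0$ for the *Last Accepted Bid* (LAB) rule and $\sigma=1$ for the *First Rejected Bid* (FRB) rule. With $b_0=c_{K+1}=1$ and $b_{K+1}=c_0=0$,

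$$p=\min(b_x,c_{x+1})\ \ \text{(LAB)},\qquad p=\max(b_{x+1},c_x)\ \ \text{(FRB)}.\tag{1}$$

Under both rules, $x$ and $p$ are non-decreasing in $\mathbf b$, and

$$c_k\le p\le b_k\ \text{ for }k\le x,\qquad b_k\le p\ \text{ for }k>x.\tag{2}$$

The utility is $u(\mathbf b,\boldsymbol\beta)=\sum_{k\le x}(v_k-p)$.

**Repeated setting.** The auction is run $T\ge2$ times. The adversary may choose $\boldsymbol\beta^t$ as a function of the rounds before $t$. The regret is

$$R_T=\mathbb E\Big[\sup_{\mathbf b\in B}\sum_{t=1}^Tu(\mathbf b,\boldsymbol\beta^t)-\sum_{t=1}^Tu(\mathbf b^t,\boldsymbol\beta^t)\Big].$$

For a fixed sequence of opposing bids, this is the regret of Potfer et al. (2024). Our lower bounds hold already for fixed sequences. The *minimax regret* is the smallest achievable worst-case $R_T$, for the worst valuations. All constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

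**Feedback.** We consider the three models of Potfer et al. (2024).

1. *Bandit:* the bidder sees $x$, and also sees $p$ if $x>0$.
2. *All-winner:* the bidder sees $x$, $p$ and the $K$ winning bids.
3. *Full information:* the bidder sees $\boldsymbol\beta$.

**Related work.** Brânzei, Derakhshan, Golrezaei and Han (2023) represented bids as paths in a graph. They obtained regret $\tilde O(K^{3/2}\sqrt T)$ under full information and $\tilde O(K^{7/4}T^{3/4})$ under bandit feedback. They also proved a lower bound $\Omega(K\sqrt T)$ and asked for the gap to be closed. Potfer et al. (2024) refined the graph with *bid-gaps*, which led to $\tilde O(K^{4/3}T^{2/3})$ under bandit feedback and $\tilde O(K^{5/2}\sqrt T)$ under all-winner feedback. They observed that the LAB auction contains the first-price auction, and so inherits its $\Omega(T^{2/3})$ lower bound (Kleinberg and Leighton, 2003; Balseiro et al., 2019).

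For i.i.d. opposing bids and the FRB rule, Potfer and Perchet (2025) obtained $\tilde O(K\sqrt T)$ under full information and $\tilde O(K^{5/3}T^{2/3})$ under bandit feedback. They also state a bandit lower bound of $\Omega(T^{2/3})$, which we discuss in Remark 1. Potfer, Wan and Gruet (2026) give best-of-both-worlds guarantees on a fixed price grid, with problem-dependent constants. For discriminatory pricing, Galgana and Golrezaei (2023) obtained $\tilde O(K\sqrt T)$ under full information and $\tilde O(KT^{2/3})$ under bandit feedback.

**Contribution.** Table 1 lists our results. Each entry of its last column is the minimax regret up to a factor $O(\log T)$, for all $T\ge2$ and all $K$ in the stated range.

| Feedback | Previous upper bound | Previous lower bound | This work |
|---|---|---|---|
| Full information, $K\ge2$ | $\tilde O(K^{3/2}\sqrt T)$ | $\Omega(K\sqrt T)$ | $K\sqrt T$ |
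| All-winner, $K\ge2$ | $\tilde O(K^{5/2}\sqrt T)$ | $\Omega(K\sqrt T)$ | $K\sqrt T$ |
| Bandit, LAB, $K\ge1$ | $\tilde O(K^{4/3}T^{2/3})$ | $\Omega(T^{2/3}+K\sqrt T)$ | $T^{2/3}+KT^{3/5}$ |
| Bandit, FRB, $K\ge3$ | $\tilde O(K^{4/3}T^{2/3})$ | $\Omega(K\sqrt T)$; see Remark 1 | $KT^{3/5}$ |

*Table 1: Regret against adversarial opposing bids. Under FRB with bandit feedback, the rate is $\sqrt T$ for $K=2$ (Appendix B.4), and the regret is zero for $K=1$.*

The first row answers the question of Brânzei et al. (2023). The last two rows remove the factor $K^{1/3}$ between the bounds for uniform and discriminatory pricing, which Potfer et al. (2024) left open. They also show that the exponent $2/3$ comes only from the first unit under the LAB rule.

## 2 Action space

A bid is a decreasing staircase in the quantity–price plane. We write the utility as a sum over the steps of this staircase, with each step depending on one hidden threshold. We then replace any distribution over bids by an increasing chain of bids. Along such a chain, the unknown outcomes form monotone binary matrices.

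### 2.1 Discretized bids

In this paper, $\lfloor\cdot\rfloor_T$ and $\lceil\cdot\rceil_T$ denote rounding to multiples of $1/T$. Let $\kappa=\lceil K/T\rceil$. Let $B_T$ be the set of $\mathbf b\in B$ whose entries are multiples of $1/T$ and satisfy

$$b_k\le v_k\quad\text{and}\quad b_k=b_{\kappa\lceil k/\kappa\rceil}\qquad\text{for all }k,$$

with $b_j=0$ for $j>K$. The second condition is void when $K\le T$, and only serves to keep $K$ out of the logarithms. For $\mathbf b\in B_T$, define

$$\tilde u(\mathbf b,\boldsymbol\beta)=\sum_{k\le x}\big(v_k-\lceil p\rceil_T\big).$$

By (2), $0\le\tilde u\le u\le K$ on $B_T$.

**Lemma 1.** *For every $\mathbf b\in B$ there is $\mathbf b'\in B_T$ such that $\tilde u(\mathbf b',\boldsymbol\beta)\ge u(\mathbf b,\boldsymbol\beta)-3K/T$ for all $\boldsymbol\beta\in B$.*

The proof is in Appendix A.

### 2.2 Utility decomposition

We use one *unit layer* for each $k\in[K]$ and one *price layer* for each $y\in\{0,1/T,\dots,(T-1)/T\}$. Put
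$$n_y=\max\big(0,\ \#\{k:c_k\le y\}-1+\sigma\big).$$
Each layer $\ell$ has a weight, a label determined by the bid, a known reward, and a hidden indicator:

| Layer $\ell$ | Weight $\omega_\ell$ | Label $z_\ell(\mathbf b)$ | Reward $r_\ell(z)$ | Indicator $f_\ell(z)$ |
|---|---|---|---|---|
| unit $k$ | $1$ | $b_k$ | $v_k-z$ | $\mathbf 1\{z\ge c_k\}$ |
| price $y$ | $K/T$ | $\#\{k:b_k>y\}$ | $z/K$ | $\mathbf 1\{z\le n_y\}$ |

Let $Z_\ell=\{z_\ell(\mathbf b):\mathbf b\in B_T\}$. Labels of price layers are multiples of $\kappa$, so $|Z_\ell|\le T+1$ for every layer. Moreover $r_\ell\in[0,1]$ on $Z_\ell$, and $\sum_\ell\omega_\ell=2K$. Set $g_\ell(z)=r_\ell(z)f_\ell(z)$.

**Lemma 2.** *For $\mathbf b\in B_T$ with outcome $(x,p)$,*

$$f_k(z_k(\mathbf b))=\mathbf 1\{k\le x\},\qquad f_y(z_y(\mathbf b))=\mathbf 1\{\min(p,b_1)\le y\},\tag{3}$$

*and $\tilde u(\mathbf b,\boldsymbol\beta)=\sum_\ell\omega_\ell\, g_\ell(z_\ell(\mathbf b))$.*

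*Proof.* The first identity is the definition of $x$. Next, $p\le y$ holds exactly when at most $K+\sigma-1$ of the $2K$ bids exceed $y$, that is, when $z_y(\mathbf b)\le\#\{k:c_k\le y\}-1+\sigma$. Also, $b_1\le y$ holds exactly when $z_y(\mathbf b)=0$. This proves (3).

By (2), and since the bids lie on the grid,

$$\tilde u=\sum_{k\le x}(v_k-b_k)+\sum_{k=1}^K\big(b_k-\lceil p\rceil_T\big)^+=\sum_{k\le x}(v_k-b_k)+\frac1T\sum_y z_y(\mathbf b)\,\mathbf 1\{p\le y\}.$$

Whenever $z_y(\mathbf b)>0$, the last indicator equals $f_y(z_y(\mathbf b))$. ∎

Thus the utility is the pay-as-bid utility plus a rebate. This splitting underlies the edge weights of Brânzei et al. (2023), and our price layers cut the rebate along the bid-gaps of Potfer et al. (2024). We will exploit the fact that the total weight is only $2K$.

### 2.3 The quantile chain

Let $Q$ be the set of families $q=(q_\ell)_\ell$ such that, for some random $\mathbf X\in B_T$, each $q_\ell$ is the law of $z_\ell(\mathbf X)$. Bids in $B_T$ are the paths of a grid graph with $O(KT)$ edges, indexed by the pairs $(\ell,z)$, and $Q$ is its unit flow polytope. We write $\langle q,g\rangle=\sum_\ell\omega_\ell\sum_zq_\ell(z)g_\ell(z)$.

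Fix $q\in Q$. For $s\in(0,1]$, define $\mathbf b(s)$ by $b_k(s)=\min\{z:\mathbb P(X_k\le z)\ge s\}$, and let $\mathbf b(0)=\lim_{s\downarrow0}\mathbf b(s)$.

**Lemma 3.** *The bid $\mathbf b(s)$ belongs to $B_T$ and is non-decreasing in $s$. If $s$ is uniform on $[0,1]$, then $z_\ell(\mathbf b(s))$ has law $q_\ell$ for every layer $\ell$.*

*Proof.* Quantiles preserve the almost sure equalities and inequalities that define $B_T$. The claim on laws is immediate for unit layers. For a price layer and an integer $0\le d\le K$, the inequality $z_y(\mathbf b)\le d$ is equivalent to $b_{d+1}\le y$, so it depends on at most one coordinate. ∎

For an integer $M\ge2$, the *chain* of $q$ consists of the bids $\mathbf b^{(i)}=\mathbf b\big(\frac{i-1}{M-1}\big)$, $i\in[M]$. Its *outcome matrix* is

$$A(i,\ell)=f_\ell\big(z_\ell(\mathbf b^{(i)})\big).$$

We regard $A$ as two blocks: the unit layers ordered by $k$, and the price layers ordered by $y$. Within each block, every row is monotone, by (3). Columns are non-decreasing in the unit block and non-increasing in the price block.

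Bandit feedback reveals the rows of $A$. With suitable bids, which we call *probes*, it also reveals columns.

**Lemma 4.** *Under bandit feedback:*

1. *bidding $\mathbf b^{(i)}$ reveals row $i$;*
2. *if $k\ge2-\sigma$, bidding $1$ on the first $k-1+\sigma$ units and $0$ on the others reveals the column of unit layer $k$;*
3. *bidding $y$ on all units reveals the column of price layer $y$.*

*Under all-winner feedback, bidding $\mathbf b^{(i)}$ reveals all rows $i'\ge i$.*

*Proof.* For item 1, use (3). If $x>0$ then $p$ is observed, and if $x=0$ then $\min(p,b_1)=b_1$ by (2).

For item 2, the price is the $(K-k+1)$-th highest bid among $\boldsymbol\beta$ and zeros, which is $c_k$. It is observed because $b_1=1$ forces $x>0$. For item 3, the allocation is $\#\{k:c_k\le y\}$, which gives $n_y$.

Under all-winner feedback, bidding $\mathbf b$ reveals $x$, $p$ and $c_{x+1},\dots,c_K$. These determine the allocation $x'\ge x$ of any $\mathbf b'\ge\mathbf b$. They also determine its price through (1), except possibly under FRB with $x'=x$. In that case the price is $\max(b'_{x+1},c_x)=\max(b'_{x+1},p)$, which is known. ∎

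The probes of item 2 are those used by Potfer and Perchet (2025) in their explore-then-commit algorithm. The only column that Lemma 4 misses is that of the first unit under the LAB rule.

## 3 Learning algorithms and guarantees

### 3.1 Algorithm

We follow the regularized leader on $Q$, with learning rates $\eta_\ell>0$ and the weighted entropy

$$\Psi(q)=\sum_\ell\frac{\omega_\ell}{\eta_\ell}\sum_{z\in Z_\ell}q_\ell(z)\ln q_\ell(z).$$

Entropic regularization of marginals is due to Koolen, Warmuth and Kivinen (2010); see also Audibert, Bubeck and Lugosi (2014). Galgana and Golrezaei (2023) applied it to discriminatory auctions.

For $s\in\big(\frac{i-1}{M-1},\frac i{M-1}\big]$ with $i\in[M-1]$, set $\iota_\ell(s)=i+1$ if $\ell$ is a unit layer, and $\iota_\ell(s)=i$ if $\ell$ is a price layer. This rounds $\mathbf b(s)$ to a neighbor in the chain, in the direction that can only increase the indicator $f_\ell$.

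> **Algorithm 1: Regularized leader on the quantile chain**
>
> **Input:** $M\ge2$, $\rho\in(0,1]$, learning rates $(\eta_\ell)$.
>
> For $t=1,\dots,T$:
>
> 1. Let $q^t$ maximize $\langle q,\sum_{\tau<t}\tilde g^\tau\rangle-\Psi(q)$ over $Q$. Form its quantile bids $\mathbf b(s)$ and its chain.
> 2. With probability $\rho$ (a *row round*), draw $I$ uniformly in $[M]$ and bid $\mathbf b^{(I)}$. Otherwise submit a probe.
> 3. From the feedback, build an estimate $\hat A^t$ of the outcome matrix $A^t$.
> 4. For each $\ell$ and $z\in Z_\ell$, set
> $$\hat g^t_\ell(z)=\frac{r_\ell(z)}{q^t_\ell(z)}\int_0^1\mathbf 1\{z_\ell(\mathbf b(s))=z\}\,\hat A^t(\iota_\ell(s),\ell)\,ds,\qquad \tilde g^t_\ell(z)=\hat g^t_\ell(z)+\eta_\ell\,\hat g^t_\ell(z)^2 .$$

Step 1 is a convex program of polynomial size. Its solution has positive coordinates, because $Q$ contains such a point and the entropy has infinite slope at $0$. The quadratic term in step 4 handles adaptive adversaries. It plays the role of the optimistic bias of Auer et al. (2002), and its analysis uses an inequality from Cesa-Bianchi, Mansour and Stoltz (2007).

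**Estimators.** Under bandit feedback, we must estimate each block of $A^t$ from a row or a column. Importance weighting of rows alone gives a second moment of order $M$. A few column observations reduce it to about $\sqrt M$.

Consider a matrix $A$ of size $M\times L$. Equip $\mathbb R^n$ with the inner product $(a,a')=\frac1n\sum_ia_ia'_i$. Its cosine basis consists of the constant vector $1$, with index $\mu=1$, and the vectors $i\mapsto\sqrt2\cos\big(\pi(\mu-1)(i-\tfrac12)/n\big)$ for $2\le\mu\le n$. This basis is orthonormal. Denote it by $(\varphi_\mu)$ for $n=M$ and by $(\psi_\nu)$ for $n=L$.

Suppose that we see a uniformly random row $I$ with probability $\rho$, a uniformly random column $J$ with probability $\gamma$, and nothing otherwise. Given an integer $H$, define $\hat A(i,\ell)=\sum_{\mu,\nu}\hat\alpha_{\mu\nu}\varphi_\mu(i)\psi_\nu(\ell)$, where

$$\hat\alpha_{\mu\nu}=\begin{cases}\rho^{-1}\,\mathbf 1\{\text{a row is seen}\}\ \varphi_\mu(I)\,\big(A(I,\cdot),\psi_\nu\big)&\text{if }\mu\le H\nu,\\[2pt] \gamma^{-1}\,\mathbf 1\{\text{a column is seen}\}\ \psi_\nu(J)\,\big(A(\cdot,J),\varphi_\mu\big)&\text{if }\mu>H\nu.\end{cases}\tag{4}$$

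The coefficients of a monotone row decay like $1/\nu$, and those of a monotone column like $1/\mu$. Rule (4) takes each coefficient from the observation with the smaller variance bound.

**Lemma 5.** *Let $H\ge2$, $M=H^2$, $\gamma=H^{-2}$ and $\rho\ge1/2$. If $A\in\{0,1\}^{M\times L}$ has monotone rows and columns, then*

$$\mathbb E\hat A=A,\qquad\max_{i,\ell}|\hat A(i,\ell)|\le8H^3,\qquad\frac1{ML}\sum_{i,\ell}\mathbb E\,\hat A(i,\ell)^2\le H(16+12\ln H).$$

The proof is in Appendix C. None of these bounds depends on $L$, which is why the final regret is linear in $K$.

### 3.2 Regret analysis

Let $\mathbb E_t$ denote expectation given the rounds before $t$ and $\boldsymbol\beta^t$. Put $\Lambda=\ln(T+1)\sum_\ell\omega_\ell/\eta_\ell$. All our upper bounds follow from one inequality, proved in Appendix B.1.

**Proposition 1.** *Suppose that $\eta_\ell|\hat A^t(i,\ell)|\le1/2$ and $\mathbb E_t\hat A^t(i,\ell)\ge A^t(i,\ell)$ for all $t,i,\ell$. Then Algorithm 1 satisfies*

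$$R_T\le3K+2\Lambda+\frac{6KT}M+2KT(1-\rho)+2\sum_{t,\ell}\frac{\omega_\ell}M\sum_{i=1}^M\mathbb E\Big[\hat A^t(i,\ell)-A^t(i,\ell)+4\eta_\ell\hat A^t(i,\ell)^2\Big].$$

**Theorem 1.** *Under bandit feedback, for all $K\ge1$, $T\ge2$ and all valuations, Algorithm 1 with the parameters of Appendix B.2 achieves*

$$R_T=O\big((T^{2/3}+KT^{3/5})\log T\big)\ \ \text{under LAB},\qquad R_T=O\big(KT^{3/5}\log T\big)\ \ \text{under FRB}.$$

*Proof sketch.* We probe with probability of order $H^{-2}$ and use Lemma 5 on each block. Up to logarithms, Proposition 1 then gives $K(1/\eta+\eta TH+T/H^2)$. We choose $H\approx T^{1/5}$ and $\eta\approx H^{-3}$. Under LAB, the first unit layer cannot be probed. It costs $T^{2/3}$, but its weight is only $1$. The full proof is in Appendix B.2.

**Theorem 2.** *For both pricing rules, all $K\ge1$, $T\ge2$ and all valuations, Algorithm 1 with the parameters of Appendix B.3 achieves $R_T=O(K\sqrt T\log T)$ under all-winner feedback and $R_T=O(K\sqrt{T\log T})$ under full information.*

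The proof, in Appendix B.3, needs no probes.

**Regret lower bound.** Theorem 2 matches the bound of Brânzei et al. (2023) recalled in Appendix D. For bandit feedback we prove the following.

**Theorem 3.** *Let $K\ge3$ and $T\ge2$. For either pricing rule, there are valuations for which every algorithm has regret $\Omega(KT^{3/5})$ under bandit feedback against some fixed sequence of opposing bids. This remains true if the price is revealed in every round.*

*Proof sketch.* A third of the opposing bids share a hidden value $h$. The bidder sees $h$ only when it falls between two of their own bids, and the instance charges regret proportional to $K$ times the gap between these two bids. The distribution function of $h$ has a bump of height about $T^{-2/5}$ in one of about $T^{1/5}$ intervals. Finding the bump is too expensive with a gap, and too slow without one. The full proof is in Appendix B.5.

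Under LAB, we combine Theorem 3 with the known $\Omega(T^{2/3})$ bound (Appendix D), which also covers $K\le2$. With Theorem 1, this gives our main result.

**Corollary 1.** *Up to a factor $O(\log T)$, the minimax regret under bandit feedback is $T^{2/3}+KT^{3/5}$ for LAB and every $K\ge1$, and $KT^{3/5}$ for FRB and every $K\ge3$.*

**Remark 1.** Potfer and Perchet (2025) state an $\Omega(T^{2/3})$ lower bound for FRB with i.i.d. opposing bids and $v_3>0$. Their pseudo-regret is at most $R_T$ and their feedback is at least as rich as ours, so Theorem 1 shows that this bound cannot hold. We do not point to a particular step of their proof, but the following heuristic explains the exponent.

Hide a bump of height $\delta$ in one of $N$ intervals. Finding it by threshold observations takes about $N/\delta^2$ rounds, each of regret $\delta$. Finding it by probes takes about $1/(N\delta^2)$ rounds, each of constant regret. For the usual choice $N\approx1/\delta\approx T^{1/3}$, probing therefore costs only about $T^{1/3}$. The quantity $\min\{\delta T,\,N/\delta,\,1/(N\delta^2)\}$ is largest at $N=T^{1/5}$ and $\delta=T^{-2/5}$, where it equals $T^{3/5}$.

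**Remark 2.** In the bandit model of Brânzei et al. (2023), the price is public even when $x=0$. Item 2 of Lemma 4 then also holds for $k=1$ under LAB, and the term $T^{2/3}$ disappears. In that model the rate is $KT^{3/5}$ for both rules and all $K\ge3$.

## 4 Conclusion

We have identified the polynomial dependence of the minimax regret on $K$ and $T$, for both pricing rules and all three feedback models. The clearing price carries enough information to beat the exponent $2/3$ of the first-price auction, except on the first unit of a LAB auction that hides the price from losers. The exact logarithmic factors remain open, as does the case of valuations that change from round to round.

## References

- J.-Y. Audibert, S. Bubeck and G. Lugosi (2014). Regret in online combinatorial optimization. *Mathematics of Operations Research* 39(1).
- P. Auer, N. Cesa-Bianchi, Y. Freund and R. Schapire (2002). The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing* 32(1).
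- S. Balseiro, N. Golrezaei, M. Mahdian, V. Mirrokni and J. Schneider (2019). Contextual bandits with cross-learning. *NeurIPS*. arXiv:1809.09582.
- S. Brânzei, M. Derakhshan, N. Golrezaei and Y. Han (2023). Learning and collusion in multi-unit auctions. *NeurIPS*. arXiv:2305.17402.
- N. Cesa-Bianchi, Y. Mansour and G. Stoltz (2007). Improved second-order bounds for prediction with expert advice. *Machine Learning* 66.
- R. Galgana and N. Golrezaei (2023). Learning in repeated multi-unit pay-as-bid auctions. arXiv:2307.15193.
- R. Kleinberg and T. Leighton (2003). The value of knowing a demand curve: bounds on regret for online posted-price auctions. *FOCS*.
- W. Koolen, M. Warmuth and J. Kivinen (2010). Hedging structured concepts. *COLT*.
- M. Potfer, D. Baudry, H. Richard, V. Perchet and C. Wan (2024). Improved learning rates in multi-unit uniform price auctions. *NeurIPS*. arXiv:2501.10181.
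- M. Potfer and V. Perchet (2025). Comparing uniform price and discriminatory multi-unit auctions through regret minimization. *NeurIPS*. arXiv:2510.19591.
- M. Potfer, C. Wan and P. Gruet (2026). Learning to bid in FCR markets: a best-of-both-worlds approach. arXiv:2605.31070.

## A Discretization error

*Proof of Lemma 1.* Let $b^\circ_k=\min(\lceil b_k\rceil_T,\lfloor v_k\rfloor_T)$, which is non-increasing in $k$. Fix $\boldsymbol\beta$, and let $(x,p)$ and $(x^\circ,p^\circ)$ be the outcomes of $\mathbf b$ and $\mathbf b^\circ$. Since the price is an order statistic, $p^\circ\le p+1/T$. We compare the utilities unit by unit.

- A unit won by both bids loses at most $1/T$.
- A unit won only by $\mathbf b^\circ$ contributes $v_k-p^\circ\ge0$, by (2).
- A unit won only by $\mathbf b$ has $b_k^\circ<c_k\le b_k$. Hence $b_k^\circ=\lfloor v_k\rfloor_T$, and its contribution was $v_k-p\le v_k-c_k<1/T$.

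So $u(\mathbf b^\circ,\boldsymbol\beta)\ge u(\mathbf b,\boldsymbol\beta)-K/T$.

Now let $b'_k=b^\circ_{\kappa\lceil k/\kappa\rceil}$. Then $\mathbf b'\in B_T$ and $b^\circ_{k+\kappa-1}\le b'_k\le b_k^\circ$. The outcome of $\mathbf b'$ therefore satisfies $p'\le p^\circ$ and $x^\circ-\kappa+1\le x'\le x^\circ$, so the utility drops by at most $\kappa-1\le K/T$. Rounding the price up costs at most another $K/T$. ∎

## B Regret analysis

### B.1 Proof of Proposition 1

By Lemma 3, $\hat g^t_\ell(z)$ is $r_\ell(z)\in[0,1]$ times an average of entries in column $\ell$ of $\hat A^t$. Hence $\eta_\ell|\hat g^t_\ell(z)|\le1/2$. The definition of $\iota_\ell$ and the monotonicity of the columns give

$$A^t(\iota_\ell(s),\ell)\ge f^t_\ell\big(z_\ell(\mathbf b(s))\big).\tag{5}$$

A column changes value at most once, so (5) is an equality outside one interval of length $1/(M-1)$. Inequality (5) and the hypothesis on $\hat A^t$ imply $\mathbb E_t\hat g^t\ge g^t$.

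*Step 1: the regularized leader.* Let $G^t=\sum_{\tau\le t}\tilde g^\tau$ and $\Phi_t=\max_{q\in Q}\{\langle q,G^t\rangle-\Psi(q)\}$. We have $\Phi_0\le\Lambda$. Since $\Psi$ vanishes at deterministic bids, $\Phi_T\ge\max_{\mathbf b\in B_T}\sum_\ell\omega_\ell G^T_\ell(z_\ell(\mathbf b))$.

Let $D$ be the Bregman divergence of $\Psi$. First-order optimality of $q^t$ gives $\langle q,G^{t-1}\rangle-\Psi(q)\le\Phi_{t-1}-D(q,q^t)$ for all $q\in Q$. Maximizing over all nonnegative vectors $q$, we get

$$\Phi_t-\Phi_{t-1}\le\max_{q\ge0}\big\{\langle q,\tilde g^t\rangle-D(q,q^t)\big\}=\sum_\ell\frac{\omega_\ell}{\eta_\ell}\sum_zq^t_\ell(z)\big(e^{\eta_\ell\tilde g^t_\ell(z)}-1\big).$$

For $|\xi|\le1/2$ we have $e^{\xi+\xi^2}-1\le(\xi+\xi^2)+(\xi+\xi^2)^2\le\xi+4\xi^2$. Therefore

$$\max_{\mathbf b\in B_T}\sum_\ell\omega_\ell G^T_\ell(z_\ell(\mathbf b))\le\Lambda+\sum_{t,\ell}\omega_\ell\sum_zq^t_\ell(z)\big[\hat g^t_\ell(z)+4\eta_\ell\hat g^t_\ell(z)^2\big].\tag{6}$$

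*Step 2: the comparator.* For $|\xi|\le1/2$ we have $e^{-\xi-\xi^2}\le1-\xi$. For fixed $\ell$ and $z$, it follows that

$$\mathbb E_t\,e^{\eta_\ell(g^t_\ell(z)-\tilde g^t_\ell(z))}\le e^{\eta_\ell g^t_\ell(z)}\big(1-\eta_\ell g^t_\ell(z)\big)\le1.$$

Multiplying over $t$, summing over $z\in Z_\ell$ and applying Jensen's inequality gives

$$\mathbb E\max_z\sum_t\big(g^t_\ell(z)-\tilde g^t_\ell(z)\big)\le\frac{\ln(T+1)}{\eta_\ell}.$$

By Lemmas 1 and 2, we conclude that

$$\mathbb E\sup_{\mathbf b\in B}\sum_tu(\mathbf b,\boldsymbol\beta^t)\le3K+\Lambda+\mathbb E\max_{\mathbf b\in B_T}\sum_\ell\omega_\ell G^T_\ell(z_\ell(\mathbf b)).\tag{7}$$

*Step 3: from labels to rows.* For any nonnegative function $\zeta$ on $[M]$,

$$\int_0^1\zeta(\iota_\ell(s))\,ds\le\frac1{M-1}\sum_i\zeta(i)\le\frac2M\sum_i\zeta(i).$$

With Jensen's inequality, this gives

$$\sum_zq^t_\ell(z)\,\hat g^t_\ell(z)^2\le\frac2M\sum_i\hat A^t(i,\ell)^2.\tag{8}$$

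By (5), the integrand below is nonnegative, so we may drop the factor $r_\ell\le1$:

$$\begin{aligned}\sum_zq^t_\ell(z)\big(\mathbb E_t\hat g^t_\ell(z)-g^t_\ell(z)\big)&\le\int_0^1\Big[\mathbb E_t\hat A^t(\iota_\ell(s),\ell)-f^t_\ell\big(z_\ell(\mathbf b(s))\big)\Big]ds\\&\le\frac2M+\frac2M\sum_i\big[\mathbb E_t\hat A^t(i,\ell)-A^t(i,\ell)\big].\end{aligned}\tag{9}$$

*Step 4: the bidder's utility.* Lemmas 2 and 3 give $\langle q^t,g^t\rangle=\int_0^1\tilde u(\mathbf b(s),\boldsymbol\beta^t)\,ds$. The integrand is the difference of $\sum_{k\le x}v_k$ and $x\lceil p\rceil_T$, which are non-decreasing functions of $s$ with values in $[0,K]$. Since $\frac{i-1}{M-1}\in[\frac{i-1}M,\frac iM]$, the average of the integrand over the chain is a Riemann sum, with error at most $2K/M$. Finally, $u\ge\tilde u$ on the chain, and all utilities lie in $[-K,K]$. Thus

$$\langle q^t,g^t\rangle\le\mathbb E_tu(\mathbf b^t,\boldsymbol\beta^t)+\frac{2K}M+2K(1-\rho).\tag{10}$$

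Combining (6)–(10) with $\sum_\ell\omega_\ell=2K$ proves the proposition. ∎

### B.2 Bandit feedback: proof of Theorem 1

Take $H=\lceil T^{1/5}\rceil\ge2$, $M=H^2$, $\gamma=H^{-2}$ and $\rho=1-2\gamma\ge1/2$. With probability $\gamma$, probe a uniformly random price layer. With probability $\gamma$, probe a uniformly random unit layer $k\ge2-\sigma$, or bid zero if there is no such layer.

By Lemma 4, we can apply the estimator (4) separately to the price block and to the block of unit layers $k\ge2-\sigma$. On these layers take $\eta_\ell=1/(16H^3)$. Lemma 5 shows that the hypotheses of Proposition 1 hold there, with no bias.

The weights are constant within each block and sum to at most $K$ per block. So, apart from the terms of the first unit layer under LAB, the bound of Proposition 1 is at most

$$3K+64KH^3\ln(T+1)+\frac{10KT}{H^2}+\frac{KT(16+12\ln H)}{H^2}=O(KT^{3/5}\log T).$$

This proves the claim for FRB.

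It remains to treat the unit layer $k=1$ under LAB. Let $W=\lceil MT^{-1/3}\rceil$ and $\eta_1=T^{-2/3}/4$. Define

$$\hat A^t(i,1)=\frac M{\rho W}\,\mathbf 1\{\text{row round and }i\le I<i+W\}\,A^t(I,1)\qquad\text{for }i\le M-W+1,$$

and $\hat A^t(i,1)=1$ for larger $i$. In the first case, the mean is the average of $A^t(\cdot,1)$ over $\{i,\dots,i+W-1\}$. Since the column is non-decreasing, in both cases

$$A^t(i,1)\le\mathbb E_t\hat A^t(i,1)\le1.$$

Let $i_0$ be the first index with $A^t(i_0,1)=1$, or $i_0=M+1$ if there is none. The bias vanishes unless $i_0-W<i<i_0$, so its average over $i$ is at most $(W-1)/M\le T^{-1/3}$.

Moreover $0\le\hat A^t(i,1)\le2T^{1/3}$. Hence $\eta_1\hat A^t(i,1)\le1/2$ and $\mathbb E_t\hat A^t(i,1)^2\le2T^{1/3}$. This layer has weight $1$, so it adds at most

$$8T^{2/3}\ln(T+1)+2T\big(T^{-1/3}+2T^{-1/3}\big)=O(T^{2/3}\log T).\qquad∎$$

### B.3 All-winner feedback and full information: proof of Theorem 2

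Under all-winner feedback, take $\rho=1$, $M=\lceil\sqrt T\rceil$ and $\eta_\ell=1/(2M)$. By Lemma 4, the bidder can compute

$$\hat A^t(i,\ell)=\frac Mi\,\mathbf 1\{I\le i\}\,A^t(i,\ell).$$

This estimator is unbiased and bounded by $M$. It satisfies $\frac1M\sum_i\mathbb E_t\hat A^t(i,\ell)^2\le\sum_i1/i\le1+\ln M$. Proposition 1 gives $R_T=O(KM\log T+KT\log T/M)=O(K\sqrt T\log T)$.

Under full information, take $\rho=1$, $M=T$, $\hat A^t=A^t$ and $\eta_\ell=\frac12\sqrt{\ln(T+1)/T}$. Proposition 1 gives $R_T=O(K\sqrt{T\log T})$. ∎

### B.4 The FRB rule with at most two units

For $K=1$ the auction is a second-price auction, and truthful bidding has zero regret. For $K=2$, Potfer and Perchet (2025) obtained $\tilde O(\sqrt T)$ against i.i.d. bids. We show that this extends to adversarial bids.

Here $\kappa=1$. Raising $b_1$ to $\lfloor v_1\rfloor_T$ never lowers $\tilde u$ on $B_T$: if $x\ge1$ the outcome is unchanged, by (1), and if $x=0$ then $\tilde u$ was zero. We may therefore add the constraint $b_1=\lfloor v_1\rfloor_T$ to $B_T$. Lemmas 1–4 and Proposition 1 remain valid.

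Take $\rho=1$, $M=\lceil\sqrt T\rceil$ and $\eta_\ell=1/(2M)$. Every layer other than unit layer $2$ has at most three labels. For such a layer, $A^t(i,\ell)$ is known on the event $z_\ell(\mathbf b^{(I)})=z_\ell(\mathbf b^{(i)})$. For unit layer $2$, it is known on the event $I\ge i$. Indeed, either $x=2$ and the price is $c_2$, or $c_2>b_2^{(I)}\ge b_2^{(i)}$.

Importance weighting on these events gives unbiased estimators bounded by $M$. Their second moments, averaged over $i$, are at most $\max(3,1+\ln M)$. Proposition 1 gives $R_T=O(\sqrt T\log T)$, which matches the lower bound in Appendix D up to the logarithm.

### B.5 Lower bound: proof of Theorem 3

Hiding a bump in a flat utility curve goes back to Kleinberg and Leighton (2003). The idea of making the optimal bids equal and penalizing their gap linearly is from Potfer and Perchet (2025).

*The instances.* Let $m=\lfloor K/3\rfloor$. Take $v_k=1$ for $k<3m+\sigma$ and $v_k=0$ otherwise. Set $N=4\lceil T^{1/5}\rceil$ and $\delta=T^{-2/5}/128$. Then $4T^{1/5}\le N\le8T^{1/5}$ and $8N\delta\le1/2$.

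Let $I_1,\dots,I_N$ be disjoint open intervals of length $1/(4N)$ in $[1/8,3/8]$. Let $\phi_i$ be the tent function of height $1$ on $I_i$, whose slopes are $\pm8N$, and let $\phi_0=0$. For $0\le i\le N$, define

$$F_i(y)=\frac y{1-y}+\delta\phi_i(y),\qquad y\in[0,1/2].$$

This is the distribution function of a law on $[0,1/2]$ with density at least $1/2$.

Put $\theta=1/(7+3\ln2)$. In instance $i$, the vectors $\boldsymbol\beta^t$ are i.i.d. and of three types.

1. With probability $6\theta$: $K-m$ ones and $m$ zeros.
2. With probability $3\theta\ln2$: $K$ copies of $h'$, where $h'$ has density $1/((1-y)\ln2)$ on $[0,1/2]$.
3. With probability $\theta$: $K-2m$ ones, $m$ copies of $h\sim F_i$, and $m$ zeros.

*Expected utility.* For $\mathbf b\in B$, write $a=b_{m+\sigma}$ and $a'=b_{2m+\sigma}$. Let $\bar a=\min(a,\frac12)$, $\bar a'=\min(a',\frac12)$ and $w(\mathbf b)=\bar a-\bar a'\ge0$.

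For type 1, the price is $a$, and $x=m$ unless $a=1$. So $u\le m(1-\bar a)$.

For type 2, every unit won costs at least $h'$, by (2). So $u\le(1-h')\,\#\{k<3m+\sigma:b_k\ge h'\}$, and

$$\mathbb Eu\le\frac1{\ln2}\sum_{k<3m+\sigma}\min(b_k,\tfrac12)\le\frac1{\ln2}\Big[\frac{m-1+\sigma}2+2m\bar a-m\,w(\mathbf b)\Big].$$

For type 3, the price is $\min(a,\max(a',h))\ge a'$. Unless $a'=1$, we have $x\le m+m\mathbf 1\{h\le a\}$. So

$$\mathbb Eu\le m(1+F_i(\bar a))(1-\bar a')\le m(1+F_i(\bar a))(1-\bar a)+2m\,w(\mathbf b)=m\big[1+\delta\phi_i(a)(1-a)+2w(\mathbf b)\big].$$

Let $U_i(\mathbf b)$ be the expected utility in instance $i$, and let $C=\theta\big[7m+\frac32(m-1+\sigma)\big]$. Averaging over the three types gives

$$U_i(\mathbf b)\le C+\theta m\big[\delta\phi_i(a)(1-a)-w(\mathbf b)\big].\tag{11}$$

Fix $y\in[0,1/2]$, and consider the bid equal to $1/2$ for $k<m+\sigma$, to $y$ for $m+\sigma\le k<3m+\sigma$, and to $0$ afterwards. For this bid, all the inequalities above are equalities. (For type 2 under LAB, $x<K$ almost surely, so each unit won costs exactly $h'$.)

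Two consequences follow from (11) and its equality case.

- In instance $0$, every bid $\mathbf b$ is suboptimal by at least $\theta m\,w(\mathbf b)$.
- In instance $i\ge1$, every bid with $a\notin I_i$ is suboptimal by at least $\frac58\theta m\delta$.

*Information.* We help the bidder by revealing the type, and by revealing $\boldsymbol\beta$ for types 1 and 2. For type 3, we reveal the variable $Y$ that equals "low" if $h<a'$, equals $h$ if $a'\le h\le a$, and equals "high" if $h>a$. The variable $Y$ determines $p$. It also determines $x$, because $a'\le b_k\le a$ for $m<k\le2m$.

Let $P_i^{\mathbf b}$ be the law of $Y$ in instance $i$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, and omitting terms with zero numerator,

$$\mathrm{KL}(P_0^{\mathbf b}\,\|\,P_i^{\mathbf b})\le\frac{\delta^2\phi_i(a')^2}{F_i(a')}+\frac{\delta^2\phi_i(a)^2}{1-F_i(a)}+\int_{\bar a'}^{\bar a}\frac{\delta^2\phi_i'(y)^2}{F_i'(y)}\,dy.$$

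On $[1/8,3/8]$, both $F_i$ and $1-F_i$ are at least $1/16$. The intervals $I_i$ are disjoint, so

$$\frac1N\sum_{i=1}^N\mathrm{KL}(P_0^{\mathbf b}\,\|\,P_i^{\mathbf b})\le\frac{32\delta^2}N+128N\delta^2\,w(\mathbf b).\tag{12}$$

*Conclusion.* Fix an algorithm, and let $\mathbb P_i$ be the law of the whole history in instance $i$. Let $S=\mathbb E_0\sum_tw(\mathbf b^t)$. If $S\ge T^{3/5}$, the regret in instance $0$ is at least $\theta mT^{3/5}$.

Otherwise, the chain rule and (12) give

$$\frac1N\sum_{i=1}^N\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_i)\le\frac{32\delta^2T}N+128N\delta^2S\le\frac{8+1024}{128^2}<\frac18.$$

By the inequalities of Pinsker and Jensen, the average total variation distance between $\mathbb P_0$ and $\mathbb P_i$ is at most $1/4$. Let $T_i$ be the number of rounds with $b^t_{m+\sigma}\in I_i$. Since $\sum_iT_i\le T$,

$$\frac1N\sum_{i=1}^N\mathbb E_iT_i\le\frac TN+\frac T4\le\frac T2.$$

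In some instance $i\ge1$, the regret is therefore at least $\frac5{16}\theta m\delta T$.

In both cases the regret is $\Omega(KT^{3/5})$. It is an average over sequences of opposing bids, so some fixed sequence attains it. ∎

## C Proof of Lemma 5

Let $a\in\{0,1\}^n$ be monotone. Its first cosine coefficient is at most $1$. For $\mu\ge2$, the $\mu$-th basis vector is orthogonal to constants, so we may assume that $a$ is the indicator of $\{1,\dots,j\}$. The absolute value of its $\mu$-th coefficient is then

$$\frac{\sqrt2\,|\sin(\pi(\mu-1)j/n)|}{2n\sin(\pi(\mu-1)/(2n))}\le\frac{\sqrt2}{2(\mu-1)}\le\frac{\sqrt2}\mu .$$

All basis vectors have entries bounded by $\sqrt2$. Hence

$$|\hat\alpha_{\mu\nu}|\le\frac{2\cdot\mathbf 1\{\text{row}\}}{\rho\nu}\quad\text{if }\mu\le H\nu,\qquad|\hat\alpha_{\mu\nu}|\le\frac{2\cdot\mathbf 1\{\text{column}\}}{\gamma\mu}\quad\text{if }\mu>H\nu.\tag{13}$$

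*Mean.* In both cases of (4), $\mathbb E\hat\alpha_{\mu\nu}=\frac1{ML}\sum_{i,\ell}A(i,\ell)\varphi_\mu(i)\psi_\nu(\ell)$. These are the coefficients of $A$ in the product basis, so $\mathbb E\hat A=A$.

*Second moment.* For a given $\nu$, at most $\min(H\nu,H^2)$ indices $\mu$ satisfy $\mu\le H\nu$. For a given $\mu$, at most $\mu/H$ indices $\nu$ satisfy $\mu>H\nu$, and none does if $\mu\le H$. By Parseval's identity and (13),

$$\frac1{ML}\sum_{i,\ell}\mathbb E\hat A(i,\ell)^2\le\frac4\rho\sum_{\nu\ge1}\frac{\min(H\nu,H^2)}{\nu^2}+\frac4{\gamma H}\sum_{H<\mu\le H^2}\frac1\mu\le8H(2+\ln H)+4H\ln H.$$

*Range.* When a column is seen, (13) gives

$$|\hat A(i,\ell)|\le\sum_{\mu\le M}\frac\mu H\cdot\frac4{\gamma\mu}=4H^3.$$

When a row is seen, completeness of the two bases gives

$$\sum_{\mu,\nu}\varphi_\mu(I)\,\big(A(I,\cdot),\psi_\nu\big)\,\varphi_\mu(i)\,\psi_\nu(\ell)=M\,\mathbf 1\{i=I\}\,A(I,\ell).$$

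We obtain $\rho\hat A(i,\ell)$ from this sum by deleting the terms with $\mu>H\nu$. These terms have $\nu<H$, so there are at most $M(H-1)$ of them, and each is at most $4$ in absolute value. Hence $|\hat A(i,\ell)|\le\rho^{-1}\big(M+4M(H-1)\big)\le8H^3$. ∎

## D Restated results from the literature

The following two lower bounds are used only to show that our rates are tight.

**Full information** (Brânzei et al., 2023, Theorem 4). *For $K\ge2$ and either pricing rule, there are valuations for which every algorithm has regret $\Omega(K\sqrt T)$ against some sequence of opposing bids, even under full information.*

**LAB with bandit feedback** (Potfer et al., 2024, Lemma 5). *For every $K\ge1$, there are valuations for which every algorithm has regret $\Omega(T^{2/3})$ against some sequence of opposing bids.*

The second bound comes from taking $v=(1,0,\dots,0)$ and $\boldsymbol\beta=(1,\dots,1,h)$. This is a first-price auction with win/loss feedback, for which the bound is due to Kleinberg and Leighton (2003) and Balseiro et al. (2019).
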